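# A sharp threshold for persistent cell polarity under cooperative feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic polarity model of Altschuler, Angenent, Wang and Wu, in the scaling for which Gupta obtained a Fleming–Viot limit. We add a cooperative term to the recruitment rate and let its range shrink to zero. On a two-dimensional periodic membrane the model has a sharp phase transition. The critical feedback strength is $D\int Q^2$, where $D$ is the diffusion constant and $Q$ is the ground state of $\Delta Q-Q+Q^2=0$ in the plane. Below this value the molecules remain spread out. Above it, with the possible exception of its integer multiples, a pole forms spontaneously in a time of order one. The cell then stays polarized for an exponentially long time, and for almost all of that time a single microscopic site holds almost all the membrane molecules.

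## 1. Introduction

A cell that is about to bud or move must single out one place on its membrane. It does so by gathering signalling molecules there. A satisfactory model of this process should explain why a pole appears without an external cue, why it lasts, and why there is only one.

Altschuler, Angenent, Wang and Wu [2] proposed a minimal mechanism in which every membrane molecule recruits others from a common cytosolic pool. Their model polarizes only when the number of molecules is small. Gupta [14] accelerated recruitment and dissociation in proportion to the number of molecules and obtained a Fleming–Viot process in the limit. Clusters in that process are created by chance and dissolve again. Gupta asked how long polarity takes to appear, how long it is maintained, and what fraction of the time it is present. The convergence theorem was extended to several types and to position-dependent rates in [15]. Other analyses of the linear mechanism are given in [19, 22].

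Feedback in real cells is thought to be cooperative, so that a molecule recruits faster when it has neighbours. The usual description of Cdc42 in yeast has a recruitment term quadratic in the local concentration [13]. Competition between poles in such deterministic models is studied in [5]. In this paper we put a quadratic term into the stochastic model and determine when it produces a lasting pole.

Two difficulties arise on a two-dimensional membrane. First, the limits of critical branching systems are singular measures [7], so the square of the concentration diverges. The existing results on point interactions concern two different populations which kill each other [10, 20]. The local limits in [9] are taken in a regime where the noise disappears. Here a population interacts with itself, the noise remains, and the interaction promotes growth. Second, quadratic growth at fixed total mass scales exactly like diffusion, so the outcome depends on a sharp constant.

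We use the standard compartment description of a reacting system, on a periodic membrane in place of the sphere of [2, 14].

**Description 1.1.** The cell contains $N$ molecules. Its membrane is the flat unit torus, divided into $n^2$ compartments labelled by $E=(n^{-1}\mathbb Z/\mathbb Z)^2$. Let $\eta(x)$ be the number of molecules in compartment $x$ and let $m=\sum_x\eta(x)$. The other $N-m$ molecules are in the cytosol. There are four kinds of event.

- *Association.* Each cytosolic molecule enters a uniformly chosen compartment at rate $k_{\rm on}$.
- *Dissociation.* Each membrane molecule returns to the cytosol at rate $Nk_{\rm off}$.
- *Recruitment.* Each molecule in compartment $x$ brings a cytosolic molecule into $x$ at rate
$$\Big(Nk_{\rm fb}+k_{\rm co}\frac{n^2\eta(x)}{N}\Big)\Big(1-\frac mN\Big).$$
- *Diffusion.* Each membrane molecule jumps to each of the four adjacent compartments at rate $Dn^2$.

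The quantity $n^2\eta(x)/N$ is the local concentration. For $k_{\rm co}=0$ the reaction rates are those of [14]. Put $h_{\rm eq}=1-k_{\rm off}/k_{\rm fb}$.

**Assumption 1.2.** The parameters satisfy $k_{\rm fb}>k_{\rm off}>0$, $k_{\rm on}\ge0$ and $k_{\rm co},D>0$. As $N\to\infty$ we have $n=n(N)\to\infty$ and $n^{24}\le N$. The initial state is deterministic, its local concentration is bounded uniformly in $N$, and $m(0)=h_{\rm eq}N+O(\sqrt N)$.

Section 2 states the results. Section 3 discusses their biological meaning and the questions left open. Section 4 contains the proofs.

## Notation

For functions on $E$ we write $\int f=n^{-2}\sum_xf(x)$. The product $\langle f,g\rangle$, the norms $\|f\|_p$, convolutions and the Fourier coefficients $\hat f(k)$, $k\in\mathbb Z^2\cap(-n/2,n/2]^2$, refer to this measure. The operator $\nabla$ consists of the forward difference quotients, and $\Delta$ is the five-point Laplacian. Positive constants $c,C$ may change from line to line and never depend on $N$.

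Let $P_t=e^{tD\Delta}$, with kernel $p_t$. We use the standard random walk estimates, valid for $0<t\le3$,
$$\|p_t\|_\infty\le C\min(t^{-1},n^2),\quad \|\nabla p_t\|_1\le Ct^{-1/2},\quad \int|x|p_t\le C\sqrt t,\quad 0<\hat p_t(k)\le e^{-ct|k|^2}.$$
Put $\ell(t)=1+\log^+(1/t)$ and define two norms by
$$\Lambda(f)=\sup_{0<t\le1}\frac{\|P_tf\|_\infty}{\ell(t)^5},\qquad \|f\|_*=\sum_k\frac{|\hat f(k)|}{(1+|k|)^4}.$$
For $t\le1$ we have $\|P_tf\|_\infty\le Ct^{-2}\|f\|_*$. For a fixed smooth function $g$ on the torus we have $|\langle f,g\rangle|\le C_g\|f\|_*$.

## 2. The main results

The distribution of the membrane molecules has density $u_t=n^2\eta_t/m(t)$. We set $u_t=1$ if the membrane is empty. We measure polarity by the largest fraction of them in a disc of radius $r$,
$$\Pi_t(r)=\max_{x\in E}\int_{|y-x|\le r}u_t(y).$$

Let $Q$ be the positive radial $H^1(\mathbb R^2)$ solution of $\Delta Q-Q+Q^2=0$. Every positive $H^1$ solution is a translate of $Q$ [12, 17]. Define
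$$\lambda=k_{\rm co}h_{\rm eq}(1-h_{\rm eq}),\qquad \lambda_c=D\int_{\mathbb R^2}Q^2\approx31.0\,D .$$

Below the threshold, no disc holds much more than its share of the molecules.

**Theorem 2.1.** Suppose that $\lambda<\lambda_c$. There is a constant $C$ such that for all $T\ge0$ and $K\ge1$,
$$\limsup_{N\to\infty}P\Big(\sup_{T\le t\le T+1}\ \sup_{1/n\le r\le1}\frac{\Pi_t(r)}{r^2\ell(r)^5}>K\Big)\le CK^{-1/40}.$$

Above the threshold, the molecules condense.

**Theorem 2.2.** Suppose that $\lambda>\lambda_c$ and that $\lambda/\lambda_c$ is not an integer. There are stopping times $T_N$ and a constant $c>0$ with the following properties.

(A) *Onset.* The time $T_N$ is of order one:
$$\lim_{t\to\infty}\limsup_{N\to\infty}P(T_N>t)=0,\qquad \lim_{t\to0}\limsup_{N\to\infty}P(T_N\le t)=0.$$

(B) *Maintenance.* With probability tending to one, at every time in $[T_N,T_N+e^{cn^2}]$ some compartment contains at least a fraction $c$ of the membrane molecules.

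(C) *Uniqueness of the pole.* For every $\varepsilon>0$ there is $R<\infty$ such that, for any sequence with $1\le t_N\le e^{cn^2}$,
$$\frac1{t_N}\int_{T_N}^{T_N+t_N}1\{\Pi_t(R/n)\ge1-\varepsilon\}\,dt\to1\quad\text{in probability.}$$

**Corollary 2.3.** If $\lambda/\lambda_c$ is not an integer, then
$$\lim_{r\to0}\ \lim_{T\to\infty}\ \lim_{N\to\infty}\frac1T\int_0^TE\,\Pi_t(r)\,dt=\begin{cases}0,&\lambda<\lambda_c,\\ 1,&\lambda>\lambda_c,\end{cases}$$
where each of the two inner limits may be read as an upper or a lower limit.

*Proof.* For $\lambda<\lambda_c$, Theorem 2.1 bounds the inner limits by $Kr^2\ell(r)^5+CK^{-1/40}$ for every $K$. For $\lambda>\lambda_c$, use parts (A) and (C) of Theorem 2.2 with $t_N=T$. ∎

Here is a heuristic explanation. Put
$$B(f)=f^2-f\int f^2.$$
Apart from noise and spontaneous association, $u$ solves $\partial_tu=D\Delta u+\lambda B(u)$. This is the $L^2$ gradient flow of
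$$\mathcal F(f)=\frac D2\|\nabla f\|_2^2-\frac\lambda3\int f^3+\frac\lambda4\|f\|_2^4. \tag{2.1}$$
All three terms scale alike when a profile is compressed at fixed mass. In the plane, $\mathcal F$ takes negative values exactly when $\lambda>\lambda_c$. The noise makes $u^2$ diverge, but the divergent part is a multiple of $u$ and therefore cancels in $B(u)$. What remains of the noise is weak on a concentrated profile and strong on a diffuse one. So the noise eventually produces a small profile of negative energy, and the gradient flow then compresses it to the scale of the compartments.

The proof draws on several known ideas. Renormalized self-intersections of superprocesses are studied in [1], and the separation of a rough linear part from a smoother remainder is due to Da Prato and Debussche [6]. The constant comes from Weinstein's inequality [24]. The functional (2.1) is also the Hamiltonian of the grand canonical $\Phi^3$ measure, whose normalizability threshold is studied in [3]. A critical mass, with exceptional integer multiples, is familiar from the Keller–Segel equations [4, 16]. Steering the noise towards data which blow up was used by de Bouard and Debussche [8]. That noise drives a gradient system away from saddle points is the theme of [11, 21].

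## 3. The biological interpretation

Gupta's questions have definite answers when the feedback is cooperative and supercritical. The pole appears in a time of order one. It is maintained for a time exponential in the number of compartments. The fraction of this time spent with a single pole tends to one. The pole occupies a bounded number of compartments, which is a much stronger spatial requirement than the hemisphere used in [14]. Our notion of polarity is purely spatial, and we do not follow the clans of [14].

The criterion is
$$k_{\rm co}\,\frac{k_{\rm off}}{k_{\rm fb}}\Big(1-\frac{k_{\rm off}}{k_{\rm fb}}\Big)>D\int Q^2 .$$
It does not involve $k_{\rm on}$, although spontaneous association tends to even out the membrane. It is easiest to satisfy when half of the molecules are in the cytosol. Cooperative events make up at most a fraction $O(n^2/N)$ of all recruitment, yet they decide whether a lasting pole exists.

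Linear stability analysis does not find this threshold. In the equation without noise, the uniform state is linearly stable when
$$\lambda<4\pi^2D+k_{\rm on}(1-h_{\rm eq})/h_{\rm eq}.$$
Since $4\pi^2\approx39.5$, there is a range of parameters in which the uniform state is stable and the stochastic cell nevertheless polarizes. The time needed to do so stays bounded as $N\to\infty$.

Some questions remain open. We do not treat $\lambda=k\lambda_c$ for integers $k\ge1$, where $k$ equal peaks can be nearly in balance. We expect Theorem 2.2 to hold for $k\ge2$. We do not identify the limiting law of $T_N$ or the motion of the pole. The exponent $24$ in Assumption 1.2 is chosen for convenience. Finally, our proof uses the gradient structure of the compartment model at the smallest scale, so other microscopic interaction rules would need a further argument.

## 4. Proofs

### 4.1. The equation for the density

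**Lemma 4.1.** With probability tending to one, $|m(t)/N-h_{\rm eq}|\le N^{-1/3}$ for all $t\le e^{n^2}$.

*Proof.* Let $y=(m-h_{\rm eq}N)/\sqrt N$. While $|y|\le N^{1/6}$, this process has drift $-k_{\rm fb}my+O(\sqrt Nn^2)$, and it makes jumps of size $N^{-1/2}$ at rate $O(N^2)$. The drift of $\cosh y$ is therefore at most
$$-cNy\sinh y+CN\cosh y\le CN.$$
By optional stopping, the probability of exit before time $e^{n^2}$ is at most $CNe^{n^2-N^{1/6}}$, which tends to zero. ∎

We now modify the process. Whenever an event takes $m$ out of the window in Lemma 4.1, we bring it back at once by removing or duplicating a uniformly chosen membrane molecule. By the lemma, it suffices to prove the theorems for the modified Markov process, with $c<1$ in Theorem 2.2. All estimates below are uniform over initial values of $m$ in the window.

Adding a molecule at $x$ changes $\langle f,u\rangle$ by $(f(x)-\langle f,u\rangle)/(m+1)$. Removing one changes it by $-(f(x)-\langle f,u\rangle)/(m-1)$. In particular, uniform duplication and uniform removal produce no drift. Since $N^{-1/3}\le n^{-8}$ and $u\le n^2$, summing over the events gives
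$$du_t=(D\Delta u_t+\Theta_t)\,dt+dM_t,\qquad \Theta=\lambda B(u)+b,\qquad |b|\le C(1+u). \tag{4.1}$$
Here $M$ is a martingale. The predictable quadratic variation of $\langle f,M\rangle$ grows at rate
$$\gamma_t\operatorname{Var}_{u_t}(f)+O(n^{-8}\|f\|_\infty^2),\qquad \operatorname{Var}_u(f)=\langle f^2,u\rangle-\langle f,u\rangle^2, \tag{4.2}$$
where $\gamma_t\in[c,C]$ does not depend on $f$. The jumps of $u$ have $L^1$ norm at most $C/N$ and occur at total rate at most $CN^2$.

We will also use a *tilted* process, in which a bounded deterministic function $V_t(x)$ is added to the recruitment rate of each molecule at $x$. For $N$ large, depending on $\sup|V|$, the same statements hold with the additional term $(V-\langle V,u\rangle)u$ in $\Theta$.

### 4.2. The noise and the quadratic term

For $K\ge2$ define
$$\tau_K=1\wedge\inf\{t:\Lambda(u_t)>K\},\qquad Z_t=\int_0^tP_{t-s}\,dM_s.$$
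The two lemmas of this subsection also hold for the tilted process, provided that $\int_0^1\|V_t\|_\infty dt\le K$.

We use the following consequence of Freedman's inequality ([23, Appendix B]). If a martingale $Y$ starts at zero, has predictable quadratic variation at most $\sigma^2$ and has jumps at most $J$, then
$$\big\|\sup_t|Y_t|\big\|_{L^q(P)}\le C(\sigma\sqrt q+Jq),\qquad q\ge2. \tag{4.3}$$

**Lemma 4.2.** We have
$$E\sup_{t\le\tau_K}\Lambda(Z_t)\le C\sqrt K,\qquad E\sup_{t\le1}\sup_{r\le1}\frac{\|P_rZ_t\|_2}{\ell(r)^5}\le C.$$
Moreover, for fixed $K$, $\ \lim_{t_1\to0}\limsup_NE\sup_{t\le t_1\wedge\tau_K}\Lambda(Z_t)=0$.

*Proof.* Fix $r\le1$. Put $q=2\ell(r)$ and $s_j=jr/4$, and consider the $O(1/r)$ martingales
$$Y^j_t=\int_0^tP_{s_j-s}\,dM_s,\qquad t\le s_{j-1}\wedge1.$$
For each $t\le1$ there is $j$ with $s_j-t\in[r/4,r/2]$. Then $P_rZ_t=P_vY^j_t$ for some $v\ge r/2$. Since $r^{-1/q}\le C$, we have $\|P_vg\|_\infty\le C\|g\|_q$. For the same reason, taking a maximum over $j$ costs only a constant factor in $L^q(P)$.

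Up to time $\tau_K$, formula (4.2) bounds the predictable quadratic variation of $Y^j(x)$ by
$$C\int_{r/4}^2\big(v^{-1}K\ell(r)^5+n^{-4}\big)dv\le CK\ell(r)^6.$$
Its jumps are at most $Cn^2/N$. By (4.3),
$$E\sup_{t\le\tau_K}\|P_rZ_t\|_\infty\le C\sqrt K\,\ell(r)^{7/2}.$$
Divide by $\ell(r)^5$ and sum over dyadic $r$ to obtain the first bound. For fixed $r$ and $t\le t_1$, we may instead take $\sigma^2=C_rt_1$ and $J=C_r/N$. The last assertion follows by dominated convergence in the dyadic sum.

For the Fourier coefficient $\hat Y^j(k)$, both $\sigma$ and $J$ may be taken to be
$$\sigma_k=Ce^{-cr|k|^2}/(1+|k|).$$
Since $\sum_k\sigma_k^2\le C\ell(r)$, Minkowski's inequality and (4.3) give $E\sup_{t\le1}\|P_rZ_t\|_2\le C\ell(r)^{3/2}$. Summing over dyadic $r$ proves the second bound. ∎

The next lemma shows that the divergence of $u^2$ cancels in $B(u)$. Put
$$e_s(t)=\|B(u_t)-B(P_su_t)\|_*.$$
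If $\Lambda(u_t)\le K$, then for $v,s\le1$,
$$\|B(P_su_t)\|_\infty\le2K^2\ell(s)^{10},\qquad \|P_vB(u_t)\|_\infty\le2K^2\ell(s)^{10}+Cv^{-2}e_s(t). \tag{4.4}$$

**Lemma 4.3.** For $0<s\le1$, $\ E\int_0^{\tau_K}e_s(t)\,dt\le CK^3s^{1/8}$.

*Proof.* Let $S=\sup_{s\le1}s^{-1/8}E\int_0^{\tau_K}e_s\,dt$. This is finite because the lattice is finite. Apply (4.4) with $s=(v^2/(2+S))^8$ to get
$$E\int_0^{\tau_K}\|P_v\Theta_t\|_\infty dt\le C\Gamma\ell(v)^{10},\qquad \Gamma=K^2\log^{10}(2+S). \tag{4.5}$$

Fix $s$, and let $f(x)$ be $\cos2\pi k\cdot x$ or $\sin2\pi k\cdot x$. Call a process $X$ *negligible* if
$$E\int_0^{\tau_K}|X_t|\,dt\le C\Gamma(1+|k|)s^{1/8}.$$
Define
$$\Psi_v(u)=\langle f,(P_vu)^2-(P_{v+s}u)^2\rangle,\qquad a=\min(t,\sqrt s).$$
We apply Itô's formula to $\Psi_{t-t'}(u_{t'})$ for $t'\in[t-a,t]$. The time derivative cancels the Laplacian. On $\{t<\tau_K\}$, this expresses $\Psi_0(u_t)$ as a sum of four terms.

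*The initial term* is at most
$$2\|(P_a-P_{a+s})u_{t-a}\|_\infty\le C\sqrt{s/a}\,K\ell(a)^5$$
in absolute value, and is negligible.

*The drift term* is at most $4\int_0^a\|P_v\Theta_{t-v}\|_\infty dv$, because $\|P_vu\|_1=1$. It is negligible by (4.5).

*The martingale term* has jumps at most $CK\ell(v)^5/N$, where $v=t-t'$, occurring at rate at most $CN^2$. When stopped at $\tau_K$ it has variance at most $CK^2\sqrt s\,\ell(s)^{10}$, so it is negligible.

*The second order term* equals, by (4.2),
$$\int_0^a\Big\{\gamma_{t-v}\big\langle(p_v^2-p_{v+s}^2)*f,u_{t-v}\big\rangle-\gamma_{t-v}\Psi_v(u_{t-v})+O(n^{-4})\Big\}dv.$$
The last two parts are negligible, since $|\Psi_v|\le2K\ell(v)^5$. As $\int|x|p_v^2\le Cv^{-1/2}$, we have
$$(p_v^2-p_{v+s}^2)*f=j_vf+O(|k|v^{-1/2}),\qquad j_v=\|p_v\|_2^2-\|p_{v+s}\|_2^2\in[0,C/v].$$
The error here is negligible after integration in $v$. Next, the mild form of (4.1) on $[t-v,t]$, together with (4.2) and (4.5), gives
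$$E\int_0^{\tau_K}1_{\{t\ge v\}}|\langle f,u_t-u_{t-v}\rangle|\,dt\le C\Gamma(1+|k|)\sqrt v.$$
Since $\int_0^{\sqrt s}v^{-1/2}dv=2s^{1/4}$, we may replace $u_{t-v}$ by $u_t$ at negligible cost.

Put $c_t=\int_0^a\gamma_{t-v}j_v\,dv$, which does not depend on $f$, and let
$$\xi_t=u_t^2-(P_su_t)^2-c_tu_t.$$
We have shown that $\langle f,\xi\rangle$ is negligible. Summing over $k$ gives $E\int_0^{\tau_K}\|\xi_t\|_*dt\le C\Gamma s^{1/8}$. Because $\int u=1$,
$$B(u)-B(P_su)=\xi-u\int\xi+(P_su-u)\int(P_su)^2 .$$
Before time $\tau_K$, the last term has $\|\cdot\|_*$ norm at most $C\sqrt sK\ell(s)^5$. Hence $S\le CK^2\log^{10}(2+S)$, which implies $S\le CK^3$. ∎

### 4.3. The energy

For a real function $w$ on $E$, write
$$A(w)=\|w\|_2^2,\qquad H(w)=\|\nabla w\|_2+A(w),\qquad \mathcal F'(w)=-D\Delta w-\lambda B(w).$$
The discrete Gagliardo–Nirenberg inequality $\|w\|_3^3\le C(\|\nabla w\|_2+\|w\|_2)\|w\|_2^2$ holds uniformly in the mesh on tori of side at least one. It gives
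$$|\mathcal F|\le C(1+H^2),\qquad H^2\le C(1+\mathcal F^++A^2). \tag{4.6}$$
It also shows that, for $L\ge1$ and $\beta\le1$,
$$H(w)\le L,\quad\|z\|_2\le\beta\sqrt L,\quad\|\nabla z\|_2\le\beta L\quad\Longrightarrow\quad|\mathcal F(w+z)-\mathcal F(w)|\le C\beta L^2. \tag{4.7}$$

Let $I=\int Q^2$. Integrating the equation for $Q$ against $1$, $Q$ and $x\cdot\nabla Q$ gives
$$\int Q=I,\qquad\int|\nabla Q|^2=I/2,\qquad\int Q^3=3I/2. \tag{4.8}$$
By [24] and the uniqueness of $Q$, the optimal Gagliardo–Nirenberg constant in the plane is attained at $Q$. Thus
$$\int|v|^3\le\frac3{\sqrt{2I}}\|\nabla v\|_2\|v\|_2^2,\qquad v\in H^1(\mathbb R^2). \tag{4.9}$$

The following lemma is an elementary case of concentration compactness [18].

**Lemma 4.4.** Let $v_j$ be functions on discrete tori whose side lengths tend to infinity and whose meshes tend to $d\in[0,\infty)$. Suppose that $\|v_j\|_2$ is bounded and that $g_j=-\Delta v_j+v_j-v_j^2\to0$ in $L^2$. Along a subsequence there are $k\ge0$ and points $x_j^1,\dots,x_j^k$, whose mutual distances tend to infinity, such that:

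(i) $v_j(x_j^i+\cdot)$ converges locally uniformly to a positive $H^1$ solution $U_i$ of $-\Delta U+U=U^2$, on $d\mathbb Z^2$ if $d>0$ and on $\mathbb R^2$ if $d=0$;

(ii) the $L^2$ norm of $v_j$ outside the discs of radius $R$ about these points tends to zero as $j\to\infty$ and then $R\to\infty$.

*Proof.* Testing the equation against $v_j$ gives $\|\nabla v_j\|_2^2\le C(1+\|\nabla v_j\|_2)$. So $v_j$ is bounded in $H^1$, hence in $L^4$, and therefore $\Delta v_j$ is bounded in $L^2$. By the discrete Sobolev embedding, the $v_j$ are uniformly bounded and uniformly Hölder continuous.

The $L^2$ bound now shows that $\{v_j\ge1/2\}$ is covered by a bounded number of unit discs. Along a subsequence it is covered by $k$ discs of fixed radius, whose centres $x_j^i$ lie in the set and move apart. The Arzelà–Ascoli theorem gives limits $U_i\in H^1\cap L^\infty$ which solve the equation and satisfy $U_i(0)\ge1/2$. They are positive because $U_i=(1-\Delta)^{-1}U_i^2$.

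Kato's inequality $-\Delta|v|\le-\operatorname{sgn}(v)\Delta v$ gives
$$|v_j|\le(\tfrac12-\Delta)^{-1}\big(|g_j|+v_j^21_{\{v_j\ge1/2\}}\big).$$
The kernel of this resolvent has mass $2$ and bounded first moment. For large $R$, the norm in (ii) is therefore at most $2\|g_j\|_2+C/R$. ∎

**Lemma 4.5.** Suppose that $\lambda/\lambda_c$ is not an integer. There are $H_0,\delta,c>0$ such that $H_0\le H(w)\le\delta n^2$ implies
$$\|\mathcal F'(w)\|_2^2\ge cH(w)^3.$$
If $\lambda<\lambda_c$, the constants can be chosen so that it also implies $\mathcal F(w)>0$.

*Proof.* If either assertion fails, it fails along a sequence $w_j$ with $H_j\to\infty$ and $H_j/n_j^2\to0$. Define $v_j$ by
$$w_j(x)=A_j\,v_j\big(x\sqrt{\lambda A_j/D}\big).$$
Then $\|v_j\|_2^2=\lambda/D$, and
$$\|\mathcal F'(w_j)\|_2^2=\lambda DA_j^3\,\|{-\Delta v_j}+v_j-v_j^2\|_2^2,$$
$$\mathcal F(w_j)=DA_j^2\Big(\tfrac12\|\nabla v_j\|_2^2-\tfrac13\int v_j^3+\tfrac14\|v_j\|_2^2\Big). \tag{4.10}$$
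If $A_j\ge cH_j$, the rescaled tori have side tending to infinity and mesh tending to zero.

Suppose first that $\|\mathcal F'(w_j)\|_2^2=o(H_j^3)$. If $A_j=o(H_j)$, then $\langle\mathcal F'(w_j),w_j\rangle=(D+o(1))H_j^2$, which contradicts the Cauchy–Schwarz inequality. So $A_j\ge cH_j$ along a subsequence, and Lemma 4.4 applies with $d=0$. Every $U_i$ is a translate of $Q$. Hence $\lambda/D=kI$, contrary to the hypothesis.

Suppose next that $\lambda<\lambda_c$ and $\mathcal F(w_j)\le0$. By (4.6), $A_j\ge cH_j$, so $v_j$ is bounded in $H^1$. Cut each lattice square along a diagonal and interpolate $v_j$ linearly. This preserves the Dirichlet integral and changes the $L^2$ and $L^3$ norms by $o(1)$. By averaging, some horizontal strip and some vertical strip of width two carry only $o(1)$ of $\int(|\nabla v_j|^2+v_j^2+|v_j|^3)$. Cutting off in these strips gives a function on the plane, to which (4.9) applies. Thus
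$$\tfrac13\int v_j^3\le\tfrac12\|\nabla v_j\|_2^2+\frac{\|v_j\|_2^4}{4I}+o(1).$$
The bracket in (4.10) is then at least $\frac\lambda{4D}(1-\lambda/\lambda_c)-o(1)>0$, a contradiction. ∎

### 4.4. Proof of Theorem 2.1

The next proposition is used for both theorems. It says that a concentrated state either spreads out or collapses to the scale of the compartments.

**Proposition 4.6.** Suppose that $\lambda/\lambda_c$ is not an integer. There is $c_0>0$ such that the stopping time
$$T_N=\inf\{t:\mathcal F(u_t)\le-c_0n^4\}$$
has the following property. Let $K_0$ be sufficiently large, let $N\ge N_0(K_0)$, and suppose that $\Lambda(u_0)\le K_0$. Put $t_0=K_0^{-1.02}$. With probability at least $1-CK_0^{-1/20}$, both of the following hold.

(i) We have $\Lambda(u_t)\le2K_0$ for $t\le t_0$, and $\Lambda(u_t-P_tu_0)\le K_0^{0.6}$ for $t\le K_0^{-3/2}$.

(ii) Either $\lambda>\lambda_c$ and $T_N\le1$, or else
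$$\sup_{t\le1/2}\Lambda(u_t)\le K_0^2,\qquad\Lambda(u_{1/2})\le K_0^{3/4},\qquad\mathcal F(P_{t_0}u_0+\zeta)\ge-K_0^{3/2} \tag{4.11}$$
for some function $\zeta$ with $\|\zeta\|_2\le K_0^{0.49}$ and $\|\nabla\zeta\|_2\le K_0^{0.995}$.

*Proof.* Let $K(t)$ be the least number of the form $2^jK_0$, $j\ge0$, which is at least $\sup_{t'\le t}\Lambda(u_{t'})$. Put $s(t)=K(t)^{-200}$, and define $w$ by
$$\partial_tw=D\Delta w+\lambda B(P_{s(t)}u_t),\qquad w_0=u_0.$$

*Step 1: comparison of $u$ and $w$.* We claim that with the stated probability, for all $t,r\le1$,
$$\Lambda(u_t-w_t)\le CK(t)^{0.55},\qquad\|P_r(u_t-w_t)\|_2\le CK_0^{0.05}\ell(r)^5. \tag{4.12}$$
By (4.1),
$$u_t-w_t=Z_t+\int_0^tP_{t-t'}b_{t'}\,dt'+\lambda\int_0^tP_{t-t'}\big(B(u_{t'})-B(P_{s(t')}u_{t'})\big)dt'.$$
The term $Z$ satisfies (4.12) by Lemma 4.2, Markov's inequality and a union bound over the values $2^jK_0$. The second term is $O(\log K(t))$ in $L^\infty$ and $O(1)$ in $L^2$, because
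$$\|P_vu\|_\infty\le\min(C/v,\Lambda(u)\ell(v)^5),\qquad\|P_vu\|_2\le Cv^{-1/2}.$$

For the third term, let $\mathcal E_K=\sum s^{-1/16}e_s$, summed over $s=2^{-i}K^{-200}$, $i\ge0$. Lemma 4.3 gives $E\int_0^{\tau_K}\mathcal E_K\,dt\le CK^{-9}$. Outside an event of probability $CK_0^{-9}$, the sum of these integrals over $K=2^jK_0$ is at most one.

Fix $t'$, and write $K=K(t')$ and $v=t-t'$. Let $s$ be the largest number of the form $2^{-i}K^{-200}$ with $s\le v^{32}$. Then
$$\|P_v(B(u_{t'})-B(P_su_{t'}))\|_\infty\le C\mathcal E_K(t').$$
If $s\ne s(t')$, then $K\le v^{-0.16}$. In that case (4.4) bounds both $B(P_su_{t'})$ and $B(P_{s(t')}u_{t'})$ by $Cv^{-1/2}$. So the third term is $O(1)$ in $L^\infty$, and (4.12) follows. The rest of the proof is deterministic.

*Step 2: short times.* As long as $K(t)\le2K_0$,
$$\lambda\|B(P_{s(t)}u_t)\|_\infty\le K_0^{2.002},\qquad\lambda\|B(P_{s(t)}u_t)\|_2\le2\lambda\|P_{s(t)}u_t\|_\infty^{3/2}\le K_0^{1.502}.$$
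The jumps of $\Lambda(u)$ are at most one. By (4.12), up to time $t_0\wedge\tau_{2K_0}$ we therefore have
$$\Lambda(u_t-P_tu_0)\le tK_0^{2.002}+CK_0^{0.55}<K_0.$$
So $\tau_{2K_0}>t_0$, and (i) follows. The $L^2$ bound shows that $\zeta=w_{t_0}-P_{t_0}u_0$ satisfies the estimates in (ii). Since $\|P_{t_0/2}u_0\|_2^2\le CK_0\ell(t_0)^5$, we also get $H(w_{t_0})\le K_0^{1.1}$.

*Step 3: dissipation.* Write $H_t,A_t,\mathcal F_t$ for the values at $w_t$. Let $t\ge t_0$ and $K=K(t)$. The equation for $w$ gives $\|\nabla w_t\|_\infty\le K^3$, so $\|P_{s(t)}w_t-w_t\|_\infty\le1$. By (4.12), the function $z=P_{s(t)}u_t-w_t$ satisfies
$$\|z\|_\infty\le K^{0.56},\qquad\|z\|_2\le K^{0.06}.$$
Suppose that $K^{0.6}\le H_t\le\delta n^2$. Then
$$\|B(w_t+z)-B(w_t)\|_2\le C\big(K^{0.56}H_t^{1/2}+K^{0.06}H_t\big)\le CK^{-0.04}H_t^{3/2}.$$
Put $g=\mathcal F'(w_t)$. By Lemma 4.5, $\|\partial_tw+g\|_2\le\frac12\|g\|_2$. It follows that
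$$\frac d{dt}\mathcal F_t\le-\tfrac12\|g\|_2^2\le-cH_t^3,\qquad\frac d{dt}A_t^2\le6A_t^{3/2}\|g\|_2\le C\|g\|_2^2. \tag{4.13}$$
So for a small fixed $\theta>0$, the functional $\mathcal G=\mathcal F+\theta A^2$ is also nonincreasing at such times. By (4.6),
$$H^2\le C(1+\mathcal G^++\mathcal F^-). \tag{4.14}$$

*Step 4: excursions.* Let $\sigma$ be the first time after $t_0$ at which $H_t=\delta n^2$, or $1$ if this is smaller. Put $h=K_0^{0.7}$. An *excursion* is a component of $\{t\in[t_0,\sigma]:H_t>h\}$. We show that (4.13) holds on all excursions.

Let $H_t^*=\max_{[t_0,t]}H$. Fourier expansion gives $\Lambda(w)\le C(1+H(w))$. By (4.12) and (i), $K(t)\le C(K_0+H_t^*)$. Consider the condition
$$H_t^*<\max(H_t,h)^{1.6}. \tag{4.15}$$
It holds at $t_0$. While it holds, $H_t>h$ implies $H_t\ge K(t)^{0.6}$, so (4.13) applies.

Every excursion starts with $\mathcal G\le CK_0^{2.2}$. Until (4.15) fails, any times $t'\le t$ in the closure of one excursion therefore satisfy
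$$H_{t'}^2\le C(K_0^{2.2}+\mathcal F_{t'}^-)\le C(K_0^{2.2}+\mathcal F_t^-)\le C(K_0^{2.2}+H_t^2). \tag{4.16}$$
Apply this to the current excursion, and to each earlier one at its right endpoint. We obtain $H_t^*\le C(K_0^{1.1}+H_t)$. Since $h^{1.6}=K_0^{1.12}$, this strictly improves (4.15). By continuity, (4.15) holds up to time $\sigma$.

On each excursion we now have $\frac d{dt}\mathcal F_t\le-c(h^3+|\mathcal F_t|^{3/2})$. Its length is therefore at most $C/h<1/4$.

Suppose that $\sigma<1$. For large $N$, (4.16) gives $\mathcal F_\sigma\le-2c_0n^4$, with $c_0>0$ independent of $K_0$. By Lemma 4.5 this forces $\lambda>\lambda_c$. The operator $P_{n^{-2}}$ has a uniformly bounded inverse on $L^2$. So (4.12) gives $\|u_\sigma-w_\sigma\|_2=o(n)$, and hence $\|\nabla(u_\sigma-w_\sigma)\|_2=o(n^2)$. By (4.7), $\mathcal F(u_\sigma)\le-c_0n^4$, so $T_N\le1$.

Suppose that $\sigma=1$. Every excursion meeting $[t_0,1/2]$ then ends at level $h$, so $\mathcal F\ge-Ch^2$ throughout it. This gives the third inequality in (4.11). It also gives $H\le CK_0^{1.1}$ on $[t_0,1/2]$, and hence the first inequality. An excursion containing the time $1/2$ must have started at level $h$, so (4.14) gives $H_{1/2}\le Ch$. By (4.12),
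$$\Lambda(u_{1/2})\le Ch+CK_0^{0.605}\le K_0^{3/4}.\qquad∎$$

We now prove Theorem 2.1. Let $\lambda<\lambda_c$, and put $\pi_j(K)=\limsup_NP(\Lambda(u_{j/2})>K)$. For large $K$ we have $\pi_0(K)=0$. The Markov property and Proposition 4.6 give
$$\pi_{j+1}(K)\le\pi_j(K^{4/3})+CK^{-1/20}. \tag{4.17}$$
By iteration, $\pi_j(K)\le CK^{-1/20}$ uniformly in $j$. One more application of the proposition bounds the limiting probability that $\Lambda(u)$ exceeds $K^2$ on $[j/2,(j+1)/2]$ by $CK^{-1/20}$.

Finally, $p_{r^2}(x)\ge cr^{-2}$ when $|x|\le r$ and $1/n\le r\le1$. Hence
$$\Pi_t(r)\le C\Lambda(u_t)\,r^2\ell(r)^5. \tag{4.18}$$
This proves Theorem 2.1. ∎

### 4.5. Proof of part (A) of Theorem 2.2

From now on $\lambda>\lambda_c$, the ratio $\lambda/\lambda_c$ is not an integer, and $T_N$ is as in Proposition 4.6. We first show that the noise can multiply the density by a prescribed function.

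**Lemma 4.7.** Fix $K_1,R\ge1$, $\beta>0$ and a smooth function on the torus with values in $[0,1]$. There are $t_1\in(0,1)$ and $p>0$ such that the following holds for large $N$. Suppose that $\Lambda(u_0)\le K_1$, and that $\psi$ is a translate of the given function with $\langle\psi,u_0\rangle\ge1/R$. Then with probability at least $p$,
$$\Big\|u_{t_1}-\frac{\psi u_0}{\langle\psi,u_0\rangle}\Big\|_*\le\beta,\qquad\Lambda(u_{t_1})\le4RK_1.$$

*Proof.* Replacing $\psi$ by $(1-\beta')\psi+\beta'$ for small $\beta'$, we may assume that $\min\psi>0$. Tilt the process by $V=t_1^{-1}\log\psi\le0$ on $[0,t_1]$. Put
$$K=4K_1/\min\psi,\qquad a_t=-\int_0^t\langle V,u_s\rangle ds,$$
so that $e^{a_t}\le1/\min\psi$. In this proof $o(1)$ denotes convergence to zero in tilted probability as $N\to\infty$ and then $t_1\to0$, uniformly in $u_0$ and the translate.

Let $y_t=Z_t+\int_0^tP_{t-s}(\lambda B(u_s)+b_s)ds$. Then
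$$\sup_{t\le t_1\wedge\tau_K}\Lambda(y_t)=o(1),\qquad\int_0^{t_1\wedge\tau_K}\|B(u_t)\|_*dt=o(1). \tag{4.19}$$
For the first assertion, use Lemma 4.2 and apply (4.4) with a dyadic $s\in(v^{32}/2,v^{32}]$. The resulting errors are bounded by the sum of $Cs^{-1/16}\int_0^{\tau_K}e_s\,dt$ over dyadic $s\le t_1^{32}$, which is $o(1)$ by Lemma 4.3. For the second assertion, use (4.4) and Lemma 4.3 with $s=t_1$.

Since $V\le0$ and $u\ge0$, the mild equation gives
$$\Lambda(u_t)\le K_1+\Lambda(y_t)+\int_0^t\Lambda(u_s)\,da_s.$$
By Gronwall's inequality, $\Lambda(u_t)\le e^{a_t}(K_1+o(1))$ up to time $t_1\wedge\tau_K$. So $\tau_K>t_1$ with probability tending to one.

For smooth $f$, apply Itô's formula to $e^{-a_t}\langle f\psi^{1-t/t_1},u_t\rangle$. All terms containing $V$ cancel. The remaining terms are $o(1)$ by (4.2) and (4.19). Thus
$$e^{-a_{t_1}}\langle f,u_{t_1}\rangle=\langle f\psi,u_0\rangle+o(1).$$
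Take first $f=1$ and then finitely many Fourier modes. For small fixed $t_1$ and large $N$, the event $G$ in the statement has tilted probability $\tilde P(G)\ge1/2$.

There are at most $N$ molecules, each recruiting at rate at least $cN$. The relative entropy of $\tilde P$ with respect to $P$ is therefore at most $Ct_1\|V\|_\infty^2$, uniformly in $N$. The entropy inequality
$$\tilde P(G)\log(1/P(G))\le Ct_1\|V\|_\infty^2+\log2$$
completes the proof. ∎

**Lemma 4.8.** For every $K_1$ there is $p>0$ such that, for large $N$, $\Lambda(u_0)\le K_1$ implies $P(T_N\le4)\ge p$.

*Proof.* By (4.8), the functional (2.1) on the plane takes the value $(\lambda_c-\lambda)/(4I^2)<0$ at $Q/I$. So we can choose a smooth, compactly supported probability density $\phi$ on $\mathbb R^2$ with negative energy. For small $r$ we regard $\phi_r=r^{-2}\phi(\cdot/r)$ as a function on the torus. Let $L$ be a large number. Constants in this proof may depend on $K_1$ and $\phi$, but not on $L$.

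We pass through four stages. Each takes time at most one and has probability bounded below uniformly in $N$.

*Concentration.* By averaging, some translate $\psi$ of $\phi_{L^{-1/2}}/\max\phi_{L^{-1/2}}$ has $\langle\psi,u_0\rangle\ge c/L$. Lemma 4.7 leads to a state $u'$ with $\Lambda(u')\le CL$ which has at least half of its mass in a disc of radius $CL^{-1/2}$.

*Smoothing.* By Proposition 4.6(i), after a time $t'=(CL)^{-3/2}$ we reach a state
$$u''=P_{t'}u'+z,\qquad\Lambda(z)\le CL^{0.6},\qquad\|z\|_1\le2.$$
In particular $\Lambda(u'')\le CL$. The maximum $\alpha$ of $P_{t'}u'$ is at least $cL$, and $\|\nabla P_{t'}u'\|_\infty\le L^{1.8}$.

Let $\varphi$ be the translate of $\phi_{1/L}$ to a point where this maximum is attained. On its support, $|P_{t'}u'-\alpha|\le CL^{0.8}$. Write $\langle g,z\rangle=\langle g,P_sz\rangle+\langle g-P_sg,z\rangle$ with $s=L^{-100}$. For every $g\ge0$ supported in the support of $\varphi$, we obtain
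$$\Big|\langle g,u''\rangle-\alpha\int g\Big|\le CL^{0.8}\int g+CL^{-50}\|\nabla g\|_\infty. \tag{4.20}$$

*Shaping.* By (4.20), $\langle\varphi,u''\rangle=\alpha(1+O(L^{-0.2}))$. Apply Lemma 4.7 with $\psi=\varphi/\max\varphi$ and $R=CL$. We reach a state $u'''$ with $\Lambda(u''')\le K_0:=CL^2$, as close as we wish in $\|\cdot\|_*$ to $\varphi u''/\langle\varphi,u''\rangle$.

Let $t_0=K_0^{-1.02}$. Apply (4.20) to $g=\varphi\,p_{t_0/2}(x-\cdot)$, for which $\|\nabla g\|_\infty\le L^6$. If $\beta$ in Lemma 4.7 is small enough, then
$$|P_{t_0/2}(u'''-\varphi)|\le CL^{-0.2}P_{t_0/2}\varphi+1.$$
Since $\|\varphi\|_2\le CL$, it follows that
$$\|P_{t_0}(u'''-\varphi)\|_2\le CL^{0.8},\qquad\|\nabla P_{t_0}(u'''-\varphi)\|_2\le CL^{1.82}.$$

*Collapse.* As $L\to\infty$, the function $P_{t_0}\varphi-\varphi$ has $L^2$ norm $o(L)$, and its gradient has $L^2$ norm $o(L^2)$. The same holds for every $\zeta$ allowed in Proposition 4.6(ii). For large $N$ we have $H(\varphi)\le CL^2$ and $\mathcal F(\varphi)\le-cL^4$. If $L$ is large, (4.7) gives
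$$\mathcal F(P_{t_0}u'''+\zeta)\le-cL^4/2<-K_0^{3/2}.$$
This excludes (4.11). Starting from $u'''$, we therefore have $T_N\le1$ with probability at least $1/2$. ∎

We now prove part (A). The recursion (4.17) holds in the present case for the events $\{\Lambda(u_{j/2})>K,\ T_N>(j+1)/2\}$. So if $K$ is large and $K^{(4/3)^j}\ge K_1$, then
$$\limsup_N\sup_{\Lambda(u_0)\le K_1}P\big(\Lambda(u_{j/2})>K,\ T_N>(j+1)/2\big)\le CK^{-1/20}. \tag{4.21}$$
Define
$$f(K_1,t)=\limsup_N\sup_{\Lambda(u_0)\le K_1}P(T_N>t),\qquad f_*=\sup_{K_1}\lim_{t\to\infty}f(K_1,t).$$
Fix a large $K_*$ for which the right side of (4.21) is below $1/2$. Let $p$ be given by Lemma 4.8 at level $K_*$. For every $K_1$, (4.21) and that lemma give an integer $t$ with $f(K_1,t)\le1-p/2$. Note that $p$ does not depend on $K_1$.

Apply the Markov property at time $t$ and use (4.21) again. For $t'\ge1$ and all large $K$,
$$f(K_1,t+t')\le(1-p/2)f(K,t')+CK^{-1/20}.$$
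Let $t'\to\infty$ and then $K\to\infty$. We get $f_*\le(1-p/2)f_*$, so $f_*=0$. This is the first assertion of (A).

For the second, note that
$$\mathcal F(u)\le-c_0n^4/2\quad\Longrightarrow\quad\|u\|_\infty^2\ge\int u^3\ge cn^4. \tag{4.22}$$
By (4.18), $\Lambda(u_{T_N})\ge cn^2\ell(1/n)^{-5}$. Proposition 4.6(i) then gives $\limsup_NP(T_N\le K_0^{-1.02})\le CK_0^{-1/20}$ for all large $K_0$. ∎

### 4.6. Proof of part (B) of Theorem 2.2

We now work at the scale of the compartments. Let $q=\eta/m$, viewed as a probability vector on $(\mathbb Z/n\mathbb Z)^2$, and use $n^{-2}$ as the unit of time. In the rest of the paper, $\nabla$ and $\Delta$ have unit mesh, and $|\cdot|$ and $(\cdot,\cdot)$ are the $\ell^2$ norm and product. Then $\mathcal F(u)=n^4F(q)$, where
$$F(q)=\frac D2|\nabla q|^2-\frac\lambda3\sum q^3+\frac\lambda4|q|^4.$$
Equation (4.1) becomes
$$dq=\big(-F'(q)+O(n^{-2})\big)dt+d\tilde M, \tag{4.23}$$
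with the error measured in $\ell^2$. The jumps have norm at most $C/N$ and occur at rate at most $CN^2/n^2$. The function $F$ and its first three derivatives are bounded on probability vectors, uniformly in $n$.

Consider a sequence with
$$n_j\to\infty,\qquad F(q_j)\le-c_0/2,\qquad F'(q_j)\to0. \tag{4.24}$$
By (4.22), $a_j=\lambda|q_j|^2$ converges along a subsequence to some $a>0$. Apply Lemma 4.4 to $\lambda q_j/a_j$, with mesh $\sqrt{a_j/D}$. Up to an error tending to zero in $\ell^2$, the vector $q_j$ consists of $k\ge1$ positive profiles $U_i$ on $\mathbb Z^2$ which move apart. They satisfy
$$-D\Delta U_i+aU_i=\lambda U_i^2,\qquad a=\lambda\sum_i|U_i|^2. \tag{4.25}$$
Thus $U=(U_1,\dots,U_k)$ is a nonzero critical point of $F$ on the disjoint union of $k$ copies of $\mathbb Z^2$, and $F(q_j)\to F(U)$.

The set of all such critical values has Lebesgue measure zero. Indeed, $F$ is smooth on $\ell^2(\mathbb Z^2)^k$, and $F''(U)$ is a compact perturbation of the invertible operator $-D\Delta+a$. By Lyapunov–Schmidt reduction, the critical points near $U$ lie on a smooth finite-dimensional manifold. Sard's theorem applies to the restriction of $F$ to this manifold. By separability, countably many such neighbourhoods suffice.

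Choose $-c_1\in(-c_0,-c_0/2)$ outside this set. By the preceding compactness argument, there is $\mu\in(0,c_0-c_1)$ such that, for large $n$,
$$-c_1-\mu\le F(q)\le-c_1\quad\Longrightarrow\quad|F'(q)|\ge\mu.$$
For $\theta\in(0,1)$ let $\Phi=\exp\{\theta n^2(F+c_1)\}$. By (4.23) and Taylor's formula, the drift of $\Phi(q)$ is at most
$$\Phi\,\big(-\theta n^2|F'|^2+C\theta^2n^2+C\big).$$
For small fixed $\theta$ and large $n$, this is nonpositive in the band above. Below the band it is at most $Cn^2e^{-\theta\mu n^2}$.

At $T_N$ we have $\Phi\le e^{-\theta\mu n^2}$. By optional stopping, the probability that $F$ reaches $-c_1$ within a further time $T$ is at most
$$(1+Cn^2T)e^{-\theta\mu n^2}.$$
Take $T=n^2e^{cn^2}$ with $c<\theta\mu$. With probability tending to one, $F\le-c_0/2$ throughout the interval in part (B). The result follows from (4.22). ∎

### 4.7. Proof of part (C) of Theorem 2.2

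Fix $\varepsilon>0$. Call $q$ *$R$-bad* if $F(q)\le-c_0/2$ and no disc of radius $R$ carries mass $1-\varepsilon$. We show that a bad state is either far from equilibrium or unstable in a direction on which the noise acts.

**Lemma 4.9.** There are $R$ and $\mu>0$ such that, for large $n$, every $R$-bad $q$ has one of the following properties.

(i) $|F'(q)|\ge\mu$.

(ii) $F''(q)$ has a unit eigenvector $e$ with eigenvalue at most $-\mu$ and with $\operatorname{Var}_q(e)\ge\mu$.

*Proof.* Otherwise there are counterexamples $q_j$ with $n_j,R_j\to\infty$ and $\mu_j\to0$. They satisfy (4.24), so we obtain profiles satisfying (4.25). These are summable by Fatou's lemma. Summing (4.25) over all sites and all $i$ gives $\sum_i\sum_xU_i(x)=1$. So the profiles carry all the mass. Since $q_j$ is $R_j$-bad, we must have $k\ge2$.

The Hessian is given by
$$(F''(q)\xi,\xi)=D|\nabla\xi|^2+\lambda|q|^2|\xi|^2-2\lambda\sum q\xi^2+2\lambda(q,\xi)^2.$$
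Test it on $U_1/|U_1|^2-U_2/|U_2|^2$, with the profiles placed at their centres and truncated at a slowly growing radius. The last term tends to zero. By (4.25), the rest tends to
$$-\lambda\sum_{i=1,2}|U_i|^{-4}\sum_xU_i(x)^3<0.$$
Hence the lowest eigenvalue of $F''(q_j)$ is at most $-c$. Let $e_j$ be a corresponding unit eigenvector. Since (ii) fails, $\operatorname{Var}_{q_j}(e_j)\to0$.

As $U_1$ is positive everywhere, $e_j-(q_j,e_j)$ tends to zero at every fixed displacement from the first centre. Together with $|e_j|=1$, this forces $(q_j,e_j)\to0$. Therefore $\sum q_je_j^2\to0$, and $\liminf(F''(q_j)e_j,e_j)\ge a>0$. This is a contradiction. ∎

Put $L=(\log n)^2$ and $\rho=n^{-2/3}$.

**Lemma 4.10.** If $q_0$ is $R$-bad and $n$ is large, then $E\int_0^L|F'(q_t)|^2dt\ge c\rho^2/L$.

*Proof.* Doob's inequality gives $E\sup_{t\le L}|\tilde M_t|^2\le CL/n^2=o(\rho^2)$. So $\sup_{t\le L}|\tilde M_t|\le\rho/4$ with probability tending to one.

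Let $G$ be the event that $|q_t-q_0|\le\rho$ for all $t\le L$. If the martingale bound holds and $G$ fails, then (4.23) gives $\int_0^L|F'(q_t)|dt\ge\rho/2$. By the Cauchy–Schwarz inequality, it suffices to show that $P(G^c)\ge c$.

In case (i) of Lemma 4.9, the event $G$ and the martingale bound together would give $q_L-q_0=-LF'(q_0)+O(L\rho)$. This contradicts $G$, so $P(G)\to0$.

In case (ii), let $-\nu$ be the eigenvalue. Put $y_t=(q_t-q_0,e)$ and $\beta=-(F'(q_0),e)$. On $G$,
$$dy=\big(\nu y+\beta+O(\rho^2)\big)dt+d(\tilde M,e).$$
Define
$$X=\int_0^Le^{-\nu t}\,d(\tilde M_t,e),\qquad x=\beta(1-e^{-\nu L})/\nu.$$
Solving the equation for $y$ shows that $|X+x|\le C\rho^2=o(1/n)$ on $G$.

We may assume that $P(G)\ge1/2$. On $G$ we have $\operatorname{Var}_{q_t}(e)\ge\mu/2$. So (4.2) and (4.3) give
$$EX=0,\qquad EX^2\ge cn^{-2},\qquad EX^4\le Cn^{-4}.$$
The number $x$ is deterministic. Hence
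$$E(X+x)^2\ge c(n^{-2}+x^2),\qquad E(X+x)^4\le C(n^{-2}+x^2)^2.$$
By the Paley–Zygmund inequality, $P(|X+x|\ge c/n)\ge c$. For large $n$ this event is disjoint from $G$. ∎

By (4.23), the drift of $F(q)$ is at most $-|F'(q)|^2+Cn^{-2}$. Since $F$ is bounded, from any initial state we have
$$E\int_0^T|F'(q_t)|^2dt\le C(1+T/n^2).$$
Lemma 4.10, the Markov property and Fubini's theorem now give
$$\frac{c\rho^2}L\,E\int_0^T1\{q_t\text{ is }R\text{-bad}\}\,dt\le L\,E\int_0^{T+L}|F'(q_t)|^2dt\le CL(1+T/n^2).$$

Start the process at $T_N$ and take $T=n^2t_N\ge n^2$. The expected fraction of time spent in bad states is at most $C(\log n)^4n^{-2/3}$, which tends to zero. By Section 4.6, $F\le-c_0/2$ throughout this interval with probability tending to one. On that event, at every time when the state is not bad, a disc of radius $R$ compartments contains at least a fraction $1-\varepsilon$ of the membrane molecules. This proves part (C) and completes the proof of Theorem 2.2. ∎
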